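\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\rot}{rot}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\title[Finite-energy solitary waves]{Finite-energy solitary waves for the multi-dimensional Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solitary waves of finite energy for the Euler-Poisson system of ion dynamics in dimension $n\ge2$. Bae and Kawagoe ruled out irrotational waves that are integrable. We prove that no irrotational wave of finite energy travels at or above the ion-sound speed. Below that speed, such a wave must have a nonzero dipole tail, and we exclude it if the excess density is integrable, if the wave is slow and the ions are polytropic, or, apart from one speed, if the amplitude is small. For sufficiently warm polytropic ions, we exclude all sonic and supersonic waves without any assumption on the vorticity. In contrast, we construct slow solitary waves with vorticity in dimensions two and three. The general subsonic irrotational case remains open.
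\end{abstract}
\maketitle

\section{Introduction}
The motion of ions in a plasma with Boltzmann electrons is described by the Euler-Poisson system
\begin{equation}\label{EP}
\left\{
\begin{array}{l l}
\partial_t\rho+\nabla\cdot(\rho\bu)=0, & \\
\rho\left(\partial_t\bu+(\bu\cdot\nabla)\bu\right)+\nabla p(\rho)=-\rho\nabla\phi, & (\bx\in\R^n,\; n\ge2),\\
-\Delta\phi=\rho-e^\phi, & \\
p(\rho)=K\rho^\gamma, & (K\ge0,\;\gamma\ge1).
\end{array}
\right.
\end{equation}
The unknowns are the ion density $\rho>0$, the ion velocity $\bu$ and the electric potential $\phi$. Long waves of small amplitude on the background $\rho=1$ move at the \textit{ion-sound speed}
\[
c_s:=\sqrt{1+K\gamma}.
\]

In one dimension, solitary waves exist for an interval of speeds above $c_s$ \cite{BKw,CDMS}. Rousset and Sun \cite{RS} proved that the small ones are asymptotically stable under three-dimensional irrotational perturbations, and Maeda and Mizumachi \cite{MM} excluded small compact solutions on the line that move too slowly or too fast. We are concerned with waves that are localized in every direction. The KP-II equation, which models \eqref{EP} in a long wave regime, has no such waves \cite{BS}.

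In the frame of the wave, and after a rotation, a traveling wave of speed $c\ge0$ solves
\begin{equation}\label{EPS}
\left\{
\begin{array}{l}
\nabla\cdot(\rho\bu)=0,\\
\rho(\bu\cdot\nabla)\bu+\nabla p(\rho)=-\rho\nabla\phi,\\
-\Delta\phi=\rho-e^\phi,\\
(\rho,\bu,\phi)\to(1,\bc,0)\quad\text{as }|\bx|\to\infty,\qquad \bc=c\,\be_1.
\end{array}
\right.
\end{equation}
A \textit{classical solution} has $\rho,\bu\in C^1$, $\phi\in C^2$ and $\rho>0$. It is \textit{trivial} if it equals $(1,\bc,0)$, and otherwise it is a \textit{solitary wave}. It is \textit{irrotational} if $\partial_ku_l=\partial_lu_k$ for all $k,l$.

The closest earlier result is due to Bae and Kawagoe \cite{BK}: for $n=2,3$, there is no irrotational solitary wave with $\rho-1,\bu-\bc,\phi\in L^1(\R^n)$. They asked what happens without integrability, and without irrotationality. The first restriction is a real one. A body moving through an ideal fluid produces a dipole field of size $|\bx|^{-n}$, which is square integrable but not integrable. We therefore assume only that
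\begin{equation}\label{FE}
\rho-1,\ \bu-\bc,\ \phi\in L^2(\R^n),
\end{equation}
and we then say that the solution has \textit{finite energy}. For $K>0$, \eqref{FE} is equivalent to finiteness of the physical energy. For $K=0$, it asks in addition that $\rho-1\in L^2$. We write $f_\pm=\max\{\pm f,0\}$.

\begin{theorem}\label{Thm1}
Let $n\ge2$, $K\ge0$ and $\gamma\ge1$. An irrotational classical solution of \eqref{EPS} with finite energy is trivial in each of the following cases.
\begin{enumerate}
\item[(i)] $c\ge c_s$.
\item[(ii)] For at least one choice of sign,
\[
\liminf_{R\to\infty}\int_{R<|\bx|<2R}(\rho-1)_\pm\,d\bx=0.
\]
\item[(iii)] $K>0$, $\gamma>1$ and $c\le c_0$, where $c_0=c_0(n,K,\gamma)>0$.
\item[(iv)] $c^2\ne K\gamma$ and $\|(\rho-1,\bu-\bc,\phi)\|_{L^\infty}\le\veps_0$, where $\veps_0=\veps_0(n,K,\gamma,c)>0$.
\end{enumerate}
\end{theorem}

Classical solutions are bounded, so (ii) contains the theorem of \cite{BK}. It also excludes, at every speed, finite-energy irrotational waves with $\rho\ge1$ or $\rho\le1$ near infinity. Cases (i) and (iii) need no decay beyond \eqref{FE} and no smallness of the amplitude. Case (i) covers all the speeds at which one-dimensional solitary waves exist.

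For these speeds, we can also weaken or remove the assumption on the vorticity. Define the enthalpy and the Bernoulli function by
\[
P(\rho):=\int_1^\rho\frac{p'(s)}{s}\,ds,\qquad B:=\frac{|\bu|^2-c^2}{2}+P(\rho)+\phi.
\]

\begin{theorem}\label{Thm2}
Let $n\ge2$, $K\ge0$, $\gamma\ge1$ and $c\ge c_s$, and set $\tau:=c_s^2/c^2$. A classical solution of \eqref{EPS} with finite energy, irrotational or not, is trivial in each of the following cases.
\begin{enumerate}
\item[(i)] $B\equiv0$. This holds whenever $\bu\cdot\bc>0$ everywhere.
\item[(ii)] $K(\gamma-1)\ge\max\left\{\tau-\frac12,\ \frac{1-\tau}{n-1}-\frac12\right\}$.
\end{enumerate}
In particular, there is no solitary wave of finite energy with $c\ge c_s$ if $2K(\gamma-1)\ge1$. For $n\ge3$, there is none with $c\ge\sqrt2\,c_s$, whatever the values of $K$ and $\gamma$.
\end{theorem}

At low speeds, on the other hand, vorticity does produce solitary waves.

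\begin{theorem}\label{Thm3}
Let $\gamma\ge1$.
\begin{enumerate}
\item[(i)] Let $n=2$ or $n=3$, and $K>0$. For every sufficiently small $c>0$, there is a solitary wave with $\rho-1,\bu-\bc,\phi\in H^4(\R^n)$ whose vorticity is nonzero and compactly supported. For $n=3$, it satisfies $B\equiv0$.
\item[(ii)] Let $n=2$, $K\ge0$ and $c=0$. There is a smooth solitary wave with $\rho-1,\bu,\phi\in L^1(\R^2)$.
\end{enumerate}
\end{theorem}

Thus irrotationality cannot be dropped from Theorem \ref{Thm1}(iii), nor from the two-dimensional theorem of \cite{BK}.

We sketch the argument. The proof in \cite{BK} uses the integrals of $\rho-1$ and $\bu-\bc$, which need not exist under \eqref{FE}. We work instead with the nonlinear part $S$ of the momentum flux, which is integrable. For an irrotational wave, Pohozaev type identities give
\[
\int_{\R^n}S\,d\bx=\sigma I+\cE\,\be_1\otimes\be_1,\qquad \sigma\ge0,\quad \cE=\int_{\R^n}\rho|\bu-\bc|^2\,d\bx.
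\]
If $c\ge c_s$, the zero set of the dispersion relation reaches the origin of the frequency space, and this forces $c^2\sigma+c_s^2\cE=0$. This Fourier argument was introduced by Gravejat \cite{Gr} for the Gross-Pitaevskii equation, and extended by Mari\c{s} \cite{Ma} and de Laire \cite{dL}. If $c<c_s$, the same quantity measures the strength of the dipole tail. Wheeler \cite{Wh} found a similar relation between the dipole moment and the kinetic energy for deep water waves. For slow waves, we use one more identity, which pairs the momentum flux with the velocity in the spirit of Tartar's div-curl method \cite{Ta}. Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections 2, 3 and 4, respectively.

We close with what we have not proved. The natural conjecture is that no irrotational solitary wave of finite energy exists at any speed. Theorem \ref{Thm1} falls short of it: subsonic waves with a nonzero dipole tail that lie outside cases (iii) and (iv) are not excluded. Lokharu and Nilsson \cite{LN} recently settled the corresponding question for gravity water waves by an anisotropic identity. Its counterpart here is \eqref{Aniso}, in which the transverse electric field has the unfavorable sign. Supersonic rotational waves outside the two cases of Theorem \ref{Thm2} are not excluded either.

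\section{Proof of Theorem \ref{Thm1}}

In this section, $(\rho,\bu,\phi)$ is a classical solution of \eqref{EPS} with finite energy. Integrals without a domain are over $\R^n$. We write $\bx=(x_1,\bx_\perp)$, $\hat f(\xi)=\int e^{-i\xi\cdot\bx}f\,d\bx$, and
\[
\eta:=\rho-1,\qquad \bv:=\bu-\bc,\qquad \cE:=\int\rho|\bv|^2\,d\bx.
\]
The functions $\rho$, $1/\rho$, $\bv$ and $\phi$ are bounded. Since $\phi,\Delta\phi\in L^2\cap L^\infty$, we have $\phi\in H^2$ and $\nabla\phi\in L^\infty$. We use the functions
\begin{gather*}
\tilde P:=\int_1^\rho P(s)\,ds,\qquad \Gamma:=p(\rho)-p(1)-K\gamma\eta,\qquad \Lambda:=p(\rho)-p(1)-P(\rho),\\
Q:=\phi e^\phi-e^\phi+1,\qquad N:=e^\phi-1-\phi.
\end{gather*}
They are $O(\eta^2+\phi^2)$, and hence integrable. Moreover, $\tilde P,\Gamma,Q\ge0$ and $\rho P-K\gamma\eta=\tilde P+\Gamma$. Testing the Poisson equation with $\phi$ gives
\begin{equation}\label{Poi}
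\int(\rho\phi-e^\phi+1)\,d\bx=\int\left(Q+|\nabla\phi|^2\right)d\bx.
\end{equation}
The momentum equation can be written as
\begin{equation}\label{Ber}
\partial_kB=\sum_{l=1}^n u_l(\partial_ku_l-\partial_lu_k),\qquad k=1,\dots,n.
\end{equation}
Hence an irrotational solution satisfies $B\equiv0$, that is,
\begin{equation}\label{Ber0}
cv_1+\tfrac12|\bv|^2+P(\rho)+\phi=0.
\end{equation}

We introduce the symmetric matrix field
\[
S:=\rho\,\bv\otimes\bv-\nabla\phi\otimes\nabla\phi+\left(\Gamma+\tfrac12|\nabla\phi|^2\right)I\in L^1\cap L^\infty.
\]
The divergence of a matrix field is taken row by row. By the Poisson equation,
\[
\rho\nabla\phi=\nabla e^\phi+\nabla\cdot\left(\tfrac12|\nabla\phi|^2I-\nabla\phi\otimes\nabla\phi\right),\qquad e^\phi-1=\eta+\Delta\phi.
\]
Therefore, in the sense of distributions,
\begin{align}
&c\,\partial_1\eta+\nabla\cdot(\rho\bv)=0,\label{Mass}\\
&c\,\partial_1(\rho\bv)+\nabla(c_s^2\eta+\Delta\phi)+\nabla\cdot S=0.\label{Mom}
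\end{align}

We begin with three lemmas.

\begin{lemma}\label{Lem1}
Let $\bF$ be a divergence-free vector field on $\R^n$. If $\bF\in L^1$, then $\int\bF\,d\bx=0$. If $\bF\in L^2$, then $\int\bF\cdot\mathbf{w}\,d\bx=0$ for every irrotational $\mathbf{w}\in L^2$.
\end{lemma}

\begin{proof}
We have $\xi\cdot\hat\bF(\xi)=0$. In the first case, $\hat\bF$ is continuous, and we let $\xi\to0$ along each ray. In the second case, $\hat{\mathbf{w}}(\xi)$ is parallel to $\xi$, and we apply Plancherel's theorem.
\end{proof}

The next lemma does not use irrotationality.

\begin{lemma}\label{Lem2}
For $\xi\ne0$, set $\omega=\xi/|\xi|$ and
\[
D(\xi):=c^2\omega_1^2-c_s^2+\frac{|\xi|^2}{1+|\xi|^2},\qquad
\Phi(\xi):=\omega\cdot\hat S(\xi)\omega+\frac{|\xi|^2}{1+|\xi|^2}\hat N(\xi).
\]
Then
\begin{equation}\label{Fourier}
D\hat\eta=\Phi\quad\text{a.e. in }\R^n.
\end{equation}
If $c\ge c_s$ and $\tau=c_s^2/c^2$, then
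\begin{equation}\label{Cone}
\tau\int S_{11}\,d\bx+\frac{1-\tau}{n-1}\sum_{k=2}^n\int S_{kk}\,d\bx=0.
\end{equation}
\end{lemma}

\begin{proof}
We take the divergence of \eqref{Mom} and use \eqref{Mass} to obtain
\[
(c^2\xi_1^2-c_s^2|\xi|^2)\hat\eta+|\xi|^4\hat\phi=\xi\cdot\hat S\xi.
\]
The Poisson equation reads $(1+|\xi|^2)\hat\phi=\hat\eta-\hat N$. Eliminating $\hat\phi$ gives \eqref{Fourier}.

We claim that $\Phi(\xi_0)=0$ at every zero $\xi_0\ne0$ of $D$. In polar coordinates $\xi=t\omega$, the function $D$ is smooth and $\partial_tD>0$. Near $\xi_0$, its zero set is thus a graph $t=t(\omega)$, and $|D|\le C|t-t(\omega)|$. Since $S,N\in L^1$, the function $\Phi$ is continuous at $\xi_0$. If $\Phi(\xi_0)\ne0$, then $|\hat\eta|\ge C^{-1}|t-t(\omega)|^{-1}$ a.e. near $\xi_0$, which contradicts $\hat\eta\in L^2$. This proves the claim.

Now let $c\ge c_s$ and $k\ge2$. For $t>0$, the number $\tau_t:=\tau-c^{-2}t^2/(1+t^2)$ lies in $(0,1)$, and $D$ vanishes at the two points
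\[
\xi=t\left(\sqrt{\tau_t}\,\be_1\pm\sqrt{1-\tau_t}\,\be_k\right).
\]
We average the two equations $\Phi(\xi)=0$ and let $t\to0$. This yields $\tau\hat S_{11}(0)+(1-\tau)\hat S_{kk}(0)=0$. Averaging over $k$ gives \eqref{Cone}.
\end{proof}

\begin{lemma}\label{Lem3}
If $B\equiv0$, then
\begin{equation}\label{S11}
\int S_{11}\,d\bx=\frac{\cE}{2}+\int\left(\tilde P+\Gamma+Q+|\nabla\phi|^2\right)d\bx.
\end{equation}
If the solution is irrotational, then also
\begin{align}
&\cE=-c\int\eta v_1\,d\bx,\label{Kin}\\
&\int S\,d\bx=\sigma I+\cE\,\be_1\otimes\be_1,\qquad\sigma:=\int\left(\Gamma+\frac{n-2}{2n}|\nabla\phi|^2\right)d\bx\ge0,\label{Sint}\\
&\frac12\int|\bv|^2\,d\bx=\int\left(\Lambda+N+\frac{n-2}{2n}|\nabla\phi|^2\right)d\bx,\label{Poh1}\\
&\frac{\cE}{2}=\int\left(\tilde P+Q+\frac{n+2}{2n}|\nabla\phi|^2\right)d\bx,\label{Poh2}\\
&n\int\rho|\bv_\perp|^2\,d\bx+(n-1)\int|\partial_1\phi|^2\,d\bx=\int|\nabla_\perp\phi|^2\,d\bx.\label{Aniso}
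\end{align}
\end{lemma}

\begin{proof}
Multiplying \eqref{Ber0} by $\rho$, we find
\[
c\rho v_1+c_s^2\eta+\Delta\phi=-Z,\qquad Z:=\tfrac12\rho|\bv|^2+\tilde P+\Gamma+(\rho\phi-e^\phi+1)\in L^1.
\]
The first component of \eqref{Mom} then says that $S\be_1-Z\be_1$ is divergence-free. Lemma \ref{Lem1} and \eqref{Poi} give \eqref{S11}.

Let the solution be irrotational. By \eqref{Mass}, the field $\rho\bv+c\eta\be_1\in L^2$ is divergence-free. It is therefore orthogonal to $\bv$, which is \eqref{Kin}.

Next, we have $\partial_1(\rho\bv)=\partial_1(\eta\bv)+\nabla v_1$, and \eqref{Ber0} gives
\[
cv_1+c_s^2\eta+\Delta\phi=-V,\qquad V:=\Gamma-\Lambda-N+\tfrac12|\bv|^2\in L^1.
\]
Thus, by \eqref{Mom}, the integrable field $S+c\eta\,\bv\otimes\be_1-VI$ is divergence-free, and its integral vanishes. Since $S$ is symmetric, it follows from \eqref{Kin} that
\[
\int S\,d\bx=\left(\int V\,d\bx\right)I+\cE\,\be_1\otimes\be_1.
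\]
The trace of $S$ is $\rho|\bv|^2+n\Gamma+\frac{n-2}{2}|\nabla\phi|^2$. Taking traces, we get $\int V\,d\bx=\sigma$, which proves \eqref{Sint} and \eqref{Poh1}. Inserting $\int S_{11}\,d\bx=\sigma+\cE$ into \eqref{S11} gives \eqref{Poh2}. Finally, \eqref{Aniso} follows by summing $\int S_{kk}\,d\bx=\sigma$ over $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
It suffices to show that $\cE=0$. Indeed, then $\bv=0$, we have $\phi=0$ by \eqref{Poh2}, and $\rho=1$ by the Poisson equation. If $c=0$, then $\cE=0$ by \eqref{Kin}. So we assume $c>0$.

\smallskip
\textit{Case (i).} Substituting \eqref{Sint} into \eqref{Cone}, we obtain $\sigma+\tau\cE=0$. Since $\sigma\ge0$, we have $\cE=0$.

In the remaining cases, we may therefore assume $0<c<c_s$.

\smallskip
\textit{Case (ii).} Let $G$ be the standard fundamental solution of the elliptic operator $-(c_s^2-c^2)\partial_1^2-c_s^2\Delta_\perp$. We claim that, for every real $\zeta\in C_c^\infty(\R^n\setminus\{0\})$,
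\begin{equation}\label{Dipole}
\lim_{R\to\infty}\int\eta(\bx)\,\zeta(\bx/R)\,d\bx=d\int\zeta\,\partial_1^2G\,d\bx,\qquad d:=\cE+\frac{c^2}{c_s^2}\sigma.
\end{equation}
Choose $\delta>0$ with $\delta^2<c_s^2-c^2$. Then $D$ is bounded away from zero on $0<|\xi|\le\delta$. There, we may take $\hat\eta=\Phi/D$, which is bounded. By \eqref{Sint}, for each $\xi\ne0$,
\[
\lim_{R\to\infty}\hat\eta(\xi/R)=\frac{\sigma|\xi|^2+\cE\xi_1^2}{c^2\xi_1^2-c_s^2|\xi|^2}=-\frac{\sigma}{c_s^2}-\frac{d\,\xi_1^2}{c_s^2|\xi|^2-c^2\xi_1^2}.
\]
The right-hand side is the Fourier transform of $d\,\partial_1^2G$ plus a multiple of the Dirac mass at the origin. Now
\[
\int\eta(\bx)\,\zeta(\bx/R)\,d\bx=(2\pi)^{-n}\int\hat\eta(\xi/R)\,\overline{\hat\zeta(\xi)}\,d\xi.
\]
The contribution of $|\xi|>\delta R$ is at most $CR^{n/2}\|\eta\|_{L^2}\|\hat\zeta\|_{L^2(|\xi|>\delta R)}$, which tends to zero. On $|\xi|\le\delta R$, we apply dominated convergence. This proves \eqref{Dipole}.

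Set $y_1=x_1/\sqrt{c_s^2-c^2}$ and $\by_\perp=\bx_\perp/c_s$. Away from the origin, $\partial_1^2G$ is a positive multiple of $(ny_1^2-|\by|^2)|\by|^{-n-2}$. It takes both signs in $1<|\bx|<2$. For either sign, choose a nonzero $\zeta$ with $0\le\zeta\le1$, supported in the part of this annulus where $\pm\partial_1^2G>0$. Then \eqref{Dipole} yields
\[
\liminf_{R\to\infty}\int_{R<|\bx|<2R}\eta_\pm\,d\bx\ge d\int\zeta\,|\partial_1^2G|\,d\bx.
\]
The assumption forces $d=0$, and hence $\cE=0$.

\smallskip
\textit{Case (iii).} We assume $c\le1$. In this part, $C$ depends only on $n$, $K$ and $\gamma$. The first component of \eqref{Mom} says that the $L^2$ field
\[
\bF:=\rho v_1\bu+\left((K+1)\eta+Y+\tfrac12|\nabla\phi|^2\right)\be_1-\partial_1\phi\,\nabla\phi,\qquad Y:=p(\rho)+e^\phi-(K+1)\rho,
\]
is divergence-free. By Lemma \ref{Lem1}, $\int\bF\cdot\bv\,d\bx=0$. Together with \eqref{Kin}, this gives
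\begin{equation}\label{Slow}
\begin{split}
\frac{K+1}{c}\,\cE&=\int\left(\rho v_1|\bv|^2+c\rho v_1^2+Yv_1+\tfrac12|\nabla\phi|^2v_1-\partial_1\phi\,\nabla\phi\cdot\bv\right)d\bx\\
&\le\cE+\int M\,d\bx,\qquad M:=\rho|\bv|^3+|Y||\bv|+|\bv||\nabla\phi|^2.
\end{split}
\end{equation}
Here we used that the vector $\frac12|\nabla\phi|^2\be_1-\partial_1\phi\nabla\phi$ has length $\frac12|\nabla\phi|^2$.

We show that $\int M\,d\bx\le C\cE$. Since $\gamma>1$, the equation $B=0$ reads
\[
\frac{|\bu|^2}{2}+\frac{K\gamma}{\gamma-1}\rho^{\gamma-1}+\phi=\frac{c^2}{2}+\frac{K\gamma}{\gamma-1}.
\]
As $K>0$, it follows that
\begin{equation}\label{Ptw}
\phi\le C,\qquad|\bv|^2+\rho^{\gamma-1}\le C(1+\phi_-).
\end{equation}

On the set $\{\phi\ge-2\}$, the functions $\rho$, $|\bv|$ and $|\phi|$ are bounded by $C$. Hence, on this set,
\[
\eta^2\le C\tilde P,\qquad\phi^2\le CQ,\qquad|Y|\le C(|\eta|+|\phi|),\qquad|\bv|^2\le2\rho|\bv|^2+C\eta^2.
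\]
For the last inequality, we distinguish $\rho\ge1/2$ from $\rho<1/2$. Consequently,
\[
M\le C\left(\rho|\bv|^2+\tilde P+Q+|\nabla\phi|^2\right)\quad\text{on }\{\phi\ge-2\}.
\]

To treat the rest, let $b:=(\phi+1)_-$. On $\{\phi<-2\}$, we have $b\ge1$, and \eqref{Ptw} gives $|\bv|\le Cb^{1/2}$ and $|Y|\le C(\rho b+e^\phi)$. Thus
\[
M\le C\left(\rho b^2+b|\nabla\phi|^2+e^\phi b^2\right)\quad\text{on }\{\phi<-2\}.
\]
The function $b^2$ is $C^1$ with compact support. Testing the Poisson equation with it, we get
\[
\int\left(\rho b^2+2b|\nabla\phi|^2\right)d\bx=\int e^\phi b^2\,d\bx\le C\int Q\,d\bx,
\]
because $e^\phi b^2\le C$, and $Q\ge1-2/e$ wherever $b>0$.

By these bounds and \eqref{Poh2}, $\int M\,d\bx\le C\cE$. Now \eqref{Slow} gives $\cE\le Cc\,\cE$, so $\cE=0$ when $c$ is small enough.

\smallskip
\textit{Case (iv).} Here $C$ may also depend on $c$. Let
\[
\veps:=\|(\eta,\bv,\phi)\|_{L^\infty}\le\tfrac12,\qquad X^2:=\|\bv\|_{L^2}^2+K\|\eta\|_{L^2}^2+\|\phi\|_{L^2}^2.
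\]
Subtracting \eqref{Poh1} from \eqref{Poh2}, we obtain
\[
\frac2n\int|\nabla\phi|^2\,d\bx=\int\left(\tfrac12\eta|\bv|^2-(\tilde P-\Lambda)-(Q-N)\right)d\bx.
\]
Taylor's formula gives $|\tilde P-\Lambda|\le CK|\eta|^3$ and $|Q-N|\le C|\phi|^3$. Using also \eqref{Aniso}, we find
\[
\|\nabla\phi\|_{L^2}+\|\bv_\perp\|_{L^2}\le C\sqrt\veps\,X.
\]
Moreover, $\|\nabla\phi\|_{L^\infty}\le C(\|\phi\|_{L^\infty}+\|\Delta\phi\|_{L^\infty})\le C\veps$, so that $\|S\|_{L^2}+\|N\|_{L^2}\le C\veps X$.

We call a function of $\xi$ \textit{negligible} on a set if its $L^2$ norm on that set is at most $C\sqrt\veps\,X$. By the above, \eqref{Fourier}, the Poisson equation and \eqref{Ber0}, the following are negligible on $\R^n$:
\begin{equation}\label{Negl}
|\xi|\hat\phi,\qquad\hat\bv_\perp,\qquad D\hat\eta,\qquad\hat\eta-(1+|\xi|^2)\hat\phi,\qquad c\hat v_1+K\gamma\hat\eta+\hat\phi.
\end{equation}
Since $c<c_s$ and $c^2\ne K\gamma$, there is $\delta\in(0,1)$ such that $|D|\ge\delta$ on
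\[
A_1:=\{0<|\xi|\le\delta\}\cup\{|\xi|\ge1/\delta,\ |\xi_\perp|\le\delta|\xi|\}.
\]
Thus $\hat\eta$ is negligible on $A_1$. It is also negligible on $A_2:=\{\delta\le|\xi|\le1/\delta\}$, by the first and fourth entries of \eqref{Negl}. The last two entries then show that $\hat\phi$ and $\hat v_1$ are negligible on $A_1\cup A_2$.

Outside $A_1\cup A_2$, we have $|\xi|\ge1/\delta$ and $|\xi_\perp|\ge\delta|\xi|$ almost everywhere. There $\hat\phi$ is negligible, and so is $\hat v_1$, because irrotationality gives $|\hat v_1|\le|\hat\bv_\perp|/\delta$. The last entry of \eqref{Negl} shows that $K\hat\eta$ is negligible there as well.

Altogether, $X\le C\sqrt\veps\,X$. For small $\veps$, we conclude that $X=0$, and hence $\cE=0$.
\end{proof}

\section{Nonexistence for rotational flows}
The identity \eqref{Cone} holds for any vorticity, and it leads to Theorem \ref{Thm2}. We keep the notation of Section 2.

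\begin{proof}[Proof of Theorem \ref{Thm2}]
\textit{Case (i).} Suppose first that $u_1>0$ everywhere. Then $\inf u_1>0$, so every streamline escapes to infinity. Since $\bu\cdot\nabla B=0$ by \eqref{Ber} and $B\to0$ at infinity, we get $B\equiv0$, as asserted.

Now assume $B\equiv0$. If $n=2$, then \eqref{Ber} shows that $\bu$ vanishes on the open set where $\partial_1u_2-\partial_2u_1\ne0$. This set must therefore be empty, and Theorem \ref{Thm1}(i) applies. If $n\ge3$, then
\[
\sum_{k=2}^nS_{kk}=\rho|\bv_\perp|^2+(n-1)\Gamma+\frac{n-1}{2}|\partial_1\phi|^2+\frac{n-3}{2}|\nabla_\perp\phi|^2\ge0.
\]
By \eqref{Cone}, $\int S_{11}\,d\bx\le0$. Then \eqref{S11} gives $\bv=0$ and $\phi=0$, and hence $\rho=1$.

\smallskip
\textit{Case (ii).} Written out, \eqref{Cone} becomes
\begin{equation}\label{Cone2}
\begin{split}
&\int\left(\tau\rho v_1^2+\frac{1-\tau}{n-1}\rho|\bv_\perp|^2+\Gamma\right)d\bx\\
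&\qquad=\left(\tau-\frac12\right)\int|\partial_1\phi|^2\,d\bx+\left(\frac{1-\tau}{n-1}-\frac12\right)\int|\nabla_\perp\phi|^2\,d\bx.
\end{split}
\end{equation}
From $\rho^{\gamma-1}\ge1+(\gamma-1)\ln\rho$ and Young's inequality $\rho\phi\le\rho\ln\rho-\rho+e^\phi$, we have
\[
\Gamma\ge K(\gamma-1)(\rho\ln\rho-\rho+1)\ge K(\gamma-1)(\rho\phi-e^\phi+1).
\]
By \eqref{Poi}, this implies $\int\Gamma\,d\bx\ge K(\gamma-1)\int|\nabla\phi|^2\,d\bx$. Under the assumption, the right-hand side of \eqref{Cone2} is thus at most $\int\Gamma\,d\bx$. It follows that $v_1=0$. Hence $u_1=c>0$, and case (i) applies.

Finally, the maximum in (ii) never exceeds $1/2$, and it is nonpositive if $n\ge3$ and $\tau\le1/2$. This gives the last two assertions.
\end{proof}

\section{Existence of rotational solitary waves}
In this section, $n=2$ or $n=3$. We perturb the Lamb-Chaplygin dipole \cite{La} for $n=2$, and a spherical vortex of the Hicks-Moffatt family \cite{Mo} for $n=3$. Lifting the stream function to $\R^{n+2}$ is a classical device \cite{AF,Bu,Ni}. Perturbations of explicit incompressible vortices go back to Norbury \cite{No}; see also the recent work of Radu and Stevenson \cite{RaS}.

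Let $r=|\bx_\perp|$ and $\be_r=\bx_\perp/r$. We call a function \textit{symmetric} if it depends only on $(x_1,r)$ and is even in $x_1$. We call a vector field $\bmm=m_1\be_1+m_r\be_r$ \textit{symmetric} if $m_1$ and $m_r$ depend only on $(x_1,r)$, with $m_1$ even and $m_r$ odd in $x_1$. We put $\rot\bmm:=\partial_1m_r-\partial_rm_1$. A symmetric divergence-free field has the stream function
\[
\Psi[\bmm]:=\int_0^rm_1(x_1,s)s^{n-2}\,ds,\qquad m_1=r^{2-n}\partial_r\Psi,\quad m_r=-r^{2-n}\partial_1\Psi.
\]

A symmetric function can also be viewed as a function of $\by\in\R^{n+2}$, with $x_1=y_1$ and $r=|(y_2,\dots,y_{n+2})|$. Let $\mathcal X$ be the space of continuous symmetric functions on $\R^{n+2}$ that tend to zero at infinity, with the supremum norm. Let $\mathcal G=(-\Delta_{n+2})^{-1}$ be the Newtonian potential on $\R^{n+2}$. A direct computation shows that
\begin{equation}\label{Lift}
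\rot\bmm=-r\Delta_{n+2}z\qquad\text{if }\Psi[\bmm]=r^{n-1}z.
\end{equation}

We first construct a smooth nondegenerate incompressible vortex.

\begin{lemma}\label{Lem4}
There exist $a,\delta>0$, a function $F\in C^\infty(\R)$ vanishing on $[-\delta,\infty)$, and a smooth nonzero $w\in\mathcal X$ with $w\le1/2$ for $|\by|\ge2a$, such that, with $g:=FF'$ and $\Psi^0:=r^{n-1}(1-w)/(n-1)$,
\begin{equation}\label{Inc}
w=-(n-1)\,\mathcal G\left(r^{1-n}g(\Psi^0)\right),
\end{equation}
and the operator $z\mapsto z-\mathcal G(g'(\Psi^0)z)$ is invertible on $\mathcal X$.
\end{lemma}

\begin{proof}
Let $\nu=n/2$, and let $a$ be the first positive zero of the Bessel function $J_\nu$. Define
\[
w_0(\by):=\begin{cases}1+A|\by|^{-\nu}J_\nu(|\by|),&|\by|\le a,\\(a/|\by|)^n,&|\by|\ge a,\end{cases}
\]
where $A>0$ is chosen to make $w_0$ of class $C^1$. This is possible because $J_\nu'(a)<0$. Then $w_0=\mathcal G((w_0-1)_+)$.

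Let $\chi$ be the indicator function of $\{|\by|<a\}$, and let $\mathcal Lz:=z-\mathcal G(\chi z)$. This is a compact perturbation of the identity on $\mathcal X$. Suppose that $\mathcal Lz=0$, and expand $z$ in spherical harmonics. Only even degrees $l$ occur, since $z(-\by)=z(\by)$. The radial factor of degree $l$ is a multiple of $|\by|^{-\nu}J_{\nu+l}(|\by|)$ for $|\by|<a$, and of $|\by|^{-n-l}$ for $|\by|>a$. If it is nonzero, then $C^1$ matching at $|\by|=a$ requires
\[
0=aJ_{\nu+l}'(a)+(\nu+l)J_{\nu+l}(a)=aJ_{\nu+l-1}(a).
\]
This is impossible for $l=0$, since $J_{\nu-1}$ and $J_\nu$ have no common positive zero. It is impossible for $l\ge2$, since the first positive zero of $J_\mu$ increases strictly with $\mu\geq0$ (see \cite[Chapter XV]{Wa} for both facts). Hence $\mathcal L$ is invertible.

Fix $F_1\in C^\infty(\R)$ with $F_1(s)=0$ for $s\ge-1$ and $F_1(s)=s$ for $s\le-2$. Put $F_\delta(s)=\delta F_1(s/\delta)$ and $g_\delta=F_\delta F_\delta'$. Then $|g_\delta'|\le C$ and $|g_\delta(s)|\le C|s|$, uniformly in $\delta$. Moreover, $g_\delta(s)=\min\{s,0\}$ whenever $s>0$ or $s<-2\delta$. For $\|w-w_0\|_{\mathcal X}\le1/4$, define
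\[
\mathcal N_\delta(w):=-(n-1)r^{1-n}g_\delta(\Psi_w),\qquad\Psi_w:=\frac{r^{n-1}(1-w)}{n-1}.
\]
Such $w$ satisfy $w\le1/2$ for $|\by|\ge2a$. Thus $\mathcal N_\delta(w)$ is supported in $|\by|\le2a$ and vanishes near the axis. The derivative of $\mathcal N_\delta$ is multiplication by $g_\delta'(\Psi_w)$. By dominated convergence,
\[
\mathcal N_\delta(w)\to(w_0-1)_+,\qquad g_\delta'(\Psi_w)\to\chi\qquad\text{in }L^{n+2}(|\by|<2a)
\]
as $\delta\to0$ and $w\to w_0$. The operator $\mathcal G$ is bounded from the symmetric functions in this space into $\mathcal X$. Hence, for small $\delta$, the map
\[
w\mapsto w-\mathcal L^{-1}\left(w-\mathcal G\mathcal N_\delta(w)\right)
\]
is a contraction of a small closed ball centered at $w_0$. Its fixed point solves \eqref{Inc} with $F=F_\delta$, and it is smooth by elliptic regularity. The linearized operator at the fixed point is close to $\mathcal L$ in norm, and is therefore invertible.
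\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
\textit{Part (i).} Take $F$, $g$ and $\Psi^0$ from Lemma \ref{Lem4}, and let $\bmm^0$ be the field with stream function $\Psi^0$. Let $\mathcal Y$ be the space of symmetric divergence-free fields in $H^4(\R^n)$, and let $\mathcal Z$ be the space of symmetric functions in $H^4(\R^n)$. The Leray projection $\mathbb P$ maps symmetric $H^4$ fields boundedly into $\mathcal Y$, and it preserves $\rot$.

For $f\in\mathcal Z$ supported in a fixed compact set disjoint from the axis, let $\mathcal Bf$ be the field with stream function $r^{n-1}\mathcal G(f/r)$. By \eqref{Lift}, $\rot\mathcal Bf=f$. Since $\mathcal Bf=O(|\bx|^{-n})$, standard elliptic estimates show that $\mathcal B$ is bounded into $\mathcal Y$. Equation \eqref{Inc} says that
\[
\bmm^0=\be_1+\mathcal B\left(r^{2-n}g(\Psi^0)\right).
\]

Let $\bmm\in\be_1+\mathcal Y$ satisfy $\|\bmm-\bmm^0\|_{L^\infty}\le1/4$, and write $\Psi=\Psi[\bmm]$. Then $|\Psi-\Psi^0|\le r^{n-1}/(4(n-1))$. Hence $\Psi\ge0$ for $|\bx|\ge2a$, and $\Psi>-\delta$ in a fixed neighborhood of the axis. So $F(\Psi)$ and $g(\Psi)$ are supported in a fixed compact set disjoint from the axis. Near that set, $\bmm\mapsto\Psi$ is a bounded affine map into $H^5$.

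With $\rho=1+\eta$, we solve the following system for $(\bmm,\eta,\phi)\in(\be_1+\mathcal Y)\times\mathcal Z\times\mathcal Z$:
\begin{subequations}\label{Sys}
\begin{align}
&\bmm-\be_1-\mathcal B\left(\rho\,r^{2-n}g(\Psi)\right)-\mathbb P\left((1-\rho^{-1})\bmm\right)=0,\label{Sys1}\\
&P(\rho)+\phi+\frac{c^2}{2}\left(\frac{|\bmm|^2}{\rho^2}+r^{4-2n}F(\Psi)^2-1\right)=0,\label{Sys2}\\
&\phi-(1-\Delta)^{-1}\left(\eta-(e^\phi-1-\phi)\right)=0.\label{Sys3}
\end{align}
\end{subequations}
Since $H^4$ is an algebra, the left-hand sides define a $C^1$ map into $\mathcal Y\times\mathcal Z\times\mathcal Z$ near $(c,\bmm,\eta,\phi)=(0,\bmm^0,0,0)$, and it vanishes at this point.

Its derivative in $(\bmm,\eta,\phi)$ at this point is block triangular. One diagonal block is
\[
(\eta,\phi)\mapsto\left(K\gamma\eta+\phi,\ \phi-(1-\Delta)^{-1}\eta\right),
\]
which is invertible because $K>0$. The other is
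\[
\mathbf h\mapsto\mathbf h-\mathcal B\left(r^{2-n}g'(\Psi^0)\Psi[\mathbf h]\right).
\]
It is a compact perturbation of the identity on $\mathcal Y$, by Rellich's theorem. If $\mathbf h$ is in its kernel, then $z=r^{1-n}\Psi[\mathbf h]$ satisfies $z=\mathcal G(g'(\Psi^0)z)\in\mathcal X$, so $z=0$ by Lemma \ref{Lem4}. This block is thus invertible too. The implicit function theorem gives a solution of \eqref{Sys} for all small $c$, which tends to $(\bmm^0,0,0)$ as $c\to0$.

It remains to recover \eqref{EPS}. Applying $\rot$ to \eqref{Sys1}, we get
\begin{equation}\label{Rot}
\rot(\bmm/\rho)=\rho\,r^{2-n}g(\Psi).
\end{equation}
We set $\bu=c\,\bU$, where
\[
\bU:=\frac{\bmm}{\rho}\quad(n=2),\qquad\bU:=\frac{\bmm}{\rho}+\frac{F(\Psi)}{r}\,\be_1\times\be_r\quad(n=3).
\]
In both cases, $\nabla\cdot(\rho\bU)=0$. For $n=2$ and $x_2>0$, we have $(-U_2,U_1)=\nabla\Psi/\rho$, so \eqref{Rot} gives
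\[
(\bU\cdot\nabla)\bU-\tfrac12\nabla|\bU|^2=(\rot\bU)(-U_2,U_1)=\tfrac12\nabla F(\Psi)^2.
\]
The half-plane $x_2<0$ follows by reflection. For $n=3$, \eqref{Rot} and the formula for the curl in cylindrical coordinates give $\nabla\times\bU=F'(\Psi)\rho\,\bU$, and hence $(\bU\cdot\nabla)\bU=\frac12\nabla|\bU|^2$. In both dimensions, therefore,
\[
(\bU\cdot\nabla)\bU=\frac12\nabla\left(\frac{|\bmm|^2}{\rho^2}+r^{4-2n}F(\Psi)^2\right).
\]
The gradient of \eqref{Sys2} is now the momentum equation, and \eqref{Sys3} is the Poisson equation. For $n=3$, \eqref{Sys2} also says that $B\equiv0$.

The solution is classical and has the required limit at infinity, since $H^4$ functions are $C^2$ and tend to zero. Its vorticity is compactly supported. It is nonzero for small $c>0$, because $g(\Psi^0)\not\equiv0$ by \eqref{Inc}.

\smallskip
\textit{Part (ii).} Let $t=|\bx|^2$, and set
\[
\phi:=-(1+t/L^2)^{-3},\qquad\rho:=e^\phi-\Delta\phi,\qquad W:=P(\rho)+\phi.
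\]
We have $\partial_t\phi>0$, $|\Delta\phi|\le CL^{-2}$ and $|\partial_t\Delta\phi|\le CL^{-2}\partial_t\phi$. For large $L$, it follows that $\rho>0$, $\partial_t\rho>0$ and $\partial_tW>0$. Define
\[
\bu:=\sqrt{2\partial_tW}\,(-x_2,x_1).
\]
Then $\nabla\cdot(\rho\bu)=0$ and $(\bu\cdot\nabla)\bu=-2(\partial_tW)\bx=-\nabla W$, so \eqref{EPS} holds with $c=0$. Finally, $\rho-1$ and $\phi$ are $O(|\bx|^{-6})$, while $\bu=O(|\bx|^{-3})$. All three are integrable on $\R^2$.
\end{proof}

\end{document}
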